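\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bZ{\mathbb{Z}}
\newcommand\bN{\mathbb{N}}
\newcommand\af{\boldsymbol{a}}
\newcommand\cD{\mathcal{D}}
\newcommand\tA{\widetilde{\mathsf{A}}}
\newcommand\sfH{\mathsf{H}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The $\af$-function and finite parabolic factors]{Lusztig's $\af$-function and finite parabolic factors: a conjecture of Belolipetsky and Gunnells}
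\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Belolipetsky and Gunnells that the $\af$-function value of a Coxeter group element is attained on one of its factors lying in a finite parabolic subgroup. It fails in affine type $\mathsf{A}$, even for distinguished involutions and by an arbitrarily large amount, and we prove a corrected statement in that type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Kazhdan and Lusztig \cite{KL79} partitioned every Coxeter group $(W,S)$ into left, right and two-sided cells. Two basic tools for describing this partition are Lusztig's function $\af: W \to \bN$, which is constant on two-sided cells, and the set $\cD$ of distinguished involutions, which has one element in each left cell (see \cite{Lus14}). Both are defined through the Kazhdan--Lusztig basis. For infinite $W$, one would like to obtain them from the finite parabolic subgroups instead.

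Call $u$ a \emph{factor} of $w$ if $w = xuy$ with $\ell(w) = \ell(x) + \ell(u) + \ell(y)$. Call it a \emph{finite parabolic factor} if moreover it lies in a finite standard parabolic subgroup. Put
\[
\af'(w) := \max\{\af(u) \mid u \text{ is a finite parabolic factor of } w\}.
\]
One always has $\af'(w) \le \af(w)$. In their study of cells in infinite Coxeter groups, Belolipetsky and Gunnells proposed the following.

\begin{conjecture}[\cite{BG13}] \label{conj}
We have $\af(w) = \af'(w)$ for all $w \in W$.
\end{conjecture}

This sharpens Lusztig's conjecture \cite[Chapter 13]{Lus14} that every two-sided cell meets a finite parabolic subgroup. It also underlies the recursive description of $\cD$ proposed in \cite{BG13}. In that description, every distinguished involution is reached from one in a finite parabolic subgroup by steps $d \mapsto sds$ which increase the length by two and keep the value of $\af$.

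Conjecture \ref{conj} agrees with the known descriptions of cells for right-angled polygon groups \cite{Bel04}, affine Weyl groups of rank two \cite{Gui}, Coxeter groups with complete graph \cite{Xie}, and hyperbolic Coxeter groups of rank three \cite{GX}. Its first case holds in all Coxeter groups: $\af(w) \ge 2$ exactly when $w$ has as a factor the longest element of a finite dihedral parabolic subgroup (see \cite{Lus83} and \cite[Section 2]{Hu}). To our knowledge, no counterexample has been given before.

Our approach has a parallel in Hu's work \cite{Hu} on representations of $\af$-function value $1$. Hu detects the $\af$-function value by common $(-1)$-eigenvectors of the generators. He transports $(-1)$-eigenvectors along the simple edges of the Coxeter graph, and he obtains an invariant by going once around a cycle. On the Kazhdan--Lusztig basis, the transport maps become star operations (Remark \ref{rmk-transport}), which we use for large values of $\af$. They preserve $\af$, but they need not preserve $\af'$. We construct elements which can be transported to a common eigenvector of a large finite parabolic subgroup, although none of their finite parabolic factors accounts for it.

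Our first main result (Theorem \ref{thm-A}) is that Conjecture \ref{conj} is false in type $\tA_{n-1}$ for every $n \ge 14$. For every $n \ge 22$ it fails at a distinguished involution, so the description of $\cD$ above is false as well. Moreover, $\af - \af'$ is unbounded on distinguished involutions as $n$ varies. The obstruction is that three families of decreasing subsequences do not close up when they are glued around the cycle of the Coxeter graph.

Our second main result (Theorem \ref{thm-join}) repairs the conjecture in this type. The partition labelling the two-sided cell of $w$ is the least upper bound of the partitions of its finite parabolic factors. Finally, we show that a cycle is not necessary for a counterexample: the conjecture also fails in type $\sfH_n$ for every $n \ge 14$ (Theorem \ref{thm-H}).

Section \ref{sec-pre} collects the facts we need on cells, star operations and affine permutations. Section \ref{sec-A} treats type $\tA_{n-1}$, and Section \ref{sec-H} treats type $\sfH_n$.

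\section{Preliminaries} \label{sec-pre}

All Coxeter groups have finite rank, and all Hecke algebras have equal parameters. For $I \subseteq S$ we write $W_I = \langle I \rangle$. If $W_I$ is finite, $w_I$ is its longest element.

\subsection{Cells and the function \texorpdfstring{$\af$}{a}}

Let $\{c_w\}$ be the Kazhdan--Lusztig basis of the Hecke algebra over $\bZ[v^{\pm 1}]$, normalized as in \cite{Lus14}, and write $c_x c_y = \sum_z h_{x,y,z} c_z$. Then $\af(z)$ is the largest degree of $h_{x,y,z}$ as $x$ and $y$ vary. The \emph{based ring} $J$ has a $\bZ$-basis $\{t_w\}_{w \in W}$. The coefficient of $t_z$ in $t_x t_y$ is the coefficient of $v^{\af(z)}$ in $h_{x,y,z}$.

The following facts are proved in \cite[Chapters 13--15, 18]{Lus14} under the assumptions of positivity and boundedness. These assumptions are classical for affine Weyl groups, and they hold in general by \cite{EW14} and \cite{CH}.

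\begin{proposition} \label{prop-a} \leavevmode
\begin{enumerate}
\item \label{a1} We have $\af(w) = \af(w^{-1}) \le \ell(w)$, and $\af$ is constant on two-sided cells. If $u$ is a factor of $w$, then $\af(u) \le \af(w)$.
\item \label{a2} The $\af$-function of $W_I$ is the restriction of that of $W$. It is additive on direct products, and $\af(w_I) = \ell(w_I)$.
\item \label{a3} If $t_z$ occurs in $t_x t_y$, then $z$ lies in the right cell of $x$ and in the left cell of $y$.
\item \label{a4} If $d \in \cD$ lies in the left cell of $y$, then $t_d$ occurs in $t_{y^{-1}} t_y$ with coefficient $1$. If $W$ is an affine Weyl group, then $\cD$ is finite and $\sum_{d \in \cD} t_d$ is the unit of $J$.
\end{enumerate}
\end{proposition}

\subsection{Star operations}

Let $s, t \in S$ be such that $st$ has order $3$. Let $D(s,t)$ be the set of $w \in W$ satisfying exactly one of $ws < w$ and $wt < w$. For $w \in D(s,t)$, exactly one of $ws, wt$ lies in $D(s,t)$. It is denoted by $w^*$, and $w \mapsto w^*$ is called a \emph{star operation}.

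\begin{lemma}[{\cite[Section 4]{KL79}}] \label{lem-star}
The element $w^*$ lies in the right cell of $w$. The set $D(s,t)$ is a union of left cells. For each such left cell $\Gamma$, the set $\Gamma^*$ is a left cell, and $y \mapsto y^*$ is an isomorphism of $W$-graphs. Hence $h_{x,y,z} = h_{x,y^*,z^*}$ for $x \in W$ and $y, z \in \Gamma$.
\end{lemma}

\begin{notation}
Let $\approx$ be the equivalence relation on $W$ generated by the star operations and by inversion. The function $\af$ is constant on its classes.
\end{notation}

\begin{remark} \label{rmk-transport}
Let $W$ act on $V = \mathbb{C}[W]$ from the right, and let $\{C_w\}$ be the basis of \cite{KL79} at $q = 1$. The $(-1)$-eigenspace $V_s^-$ of $s$ is spanned by the $C_w$ with $ws < w$. The transport map $V_s^- \to V_t^-$ of \cite[Section 4]{Hu} is $\xi \mapsto \xi t - \xi$. For $w \in D(s,t)$ with $ws < w$, it sends $C_w$ to $C_{w^*}$ modulo $V_s^- \cap V_t^-$. In this sense the star operations are the transport maps of \cite{Hu} taken modulo common eigenvectors.
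\end{remark}

\subsection{Affine permutations} \label{subsec-affine}

For $n \ge 3$, the Coxeter group of type $\tA_{n-1}$ consists of the bijections $w: \bZ \to \bZ$ with
\[
w(i+n) = w(i) + n, \qquad \sum_{i=1}^n (w(i) - i) = 0
\]
(see \cite[Section 8.3]{BB05}). We write $w = [w(1), \dots, w(n)]$. An \emph{inversion} of $w$ is a pair of integers whose order is reversed by $w$, and $\ell(w)$ counts inversions up to translation by $n$. An element lies in a finite standard parabolic subgroup if and only if it preserves some interval of $n$ consecutive integers. Conjugation by a translation of $\bZ$ is an automorphism of $(W,S)$, which we call a \emph{rotation}.

A \emph{chain} of $w$ is a subset of $\bZ$ on which $w$ is decreasing. Let $d_k(w)$ be the largest number of residue classes modulo $n$ met by a union of $k$ chains. Put $\lambda_k(w) := d_k(w) - d_{k-1}(w)$.

\begin{theorem}[\cite{Lus85, Shi86}] \label{thm-LS}
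The sequence $\lambda(w) = (\lambda_1(w), \lambda_2(w), \dots)$ is a partition of $n$, and the two-sided cells are the fibres of $w \mapsto \lambda(w)$.
\end{theorem}

The fibre over $\lambda$ contains the longest element of the Young subgroup of type $\lambda$. Therefore
\begin{equation} \label{eq-a}
\af(w) = \sum_k \binom{\lambda_k(w)}{2}.
\end{equation}
By Proposition \ref{prop-a}\eqref{a2}, the same formula holds in finite symmetric groups.

For finite or affine permutations, the star operations are the \emph{Knuth moves}
\[
bac \leftrightarrow bca, \qquad acb \leftrightarrow cab \qquad (a < b < c)
\]
on three consecutive entries, repeated periodically in the affine case. We write $\equiv$ for the equivalence they generate on words, and we recall the rule of \emph{column insertion}. Let $U$ be a decreasing word having a letter greater than $x$, and let $y$ be the least such letter. Let $U'$ be obtained from $U$ by replacing $y$ with $x$. Then
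\begin{equation} \label{eq-insert}
x\,U \equiv U'\,y.
\end{equation}

\section{Affine Weyl groups of type \texorpdfstring{$\mathsf{A}$}{A}} \label{sec-A}

\subsection{Overview}

In this section $W$ is of type $\tA_{n-1}$.

\begin{theorem} \label{thm-A} \leavevmode
\begin{enumerate}
\item \label{A1} For every $n \ge 14$ there is $w \in W$ with $\af(w) > \af'(w)$.
\item \label{A2} For every $n \ge 22$ there is $d \in \cD$ with $\af(d) > \af'(d)$.
\item \label{A3} For every $r \ge 1$ and $n = 22r$ there is $d \in \cD$ with $\af(d) \ge \af'(d) + r$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cor-D}
For every $n \ge 22$ there is $d \in \cD$ which cannot be written as $x d_0 x^{-1}$ with $d_0$ in a finite standard parabolic subgroup, $\ell(d) = 2\ell(x) + \ell(d_0)$ and $\af(d_0) = \af(d)$.
\end{corollary}

\begin{proof}
Such a $d_0$ would be a finite parabolic factor of $d$, giving $\af'(d) = \af(d)$.
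\end{proof}

\begin{example}
The smallest elements produced by our construction are
\[
w = [5, 12, 11, 10, 2, 1, 0, -1, 9, 6, 18, 17, 8, 7]
\]
in type $\tA_{13}$, with $\lambda(w) = (7,5,2)$ and $\af(w) = 32$, and
\[
d = [12, 22, 21, 20, 9, 8, 7, 6, 5, -6, -7, 1, 19, 14, 33, 32, 18, 17, 13, 4, 3, 2]
\]
in type $\tA_{21}$, with $\lambda(d) = (11,8,3)$ and $\af(d) = 86$.
\end{example}

The finite parabolic factors still determine the two-sided cell, provided that several of them are used.

\begin{theorem} \label{thm-join}
For all $w \in W$ and $k \ge 1$,
\[
d_k(w) = \max\{d_k(u) \mid u \text{ is a finite parabolic factor of } w\}.
\]
In particular, $\lambda(w)$ is the least upper bound of these partitions $\lambda(u)$ in the dominance order.
\end{theorem}

\begin{remark} \leavevmode
\begin{enumerate}
\item By Proposition \ref{prop-a}\eqref{a2}, Conjecture \ref{conj} fails in every Coxeter group having a standard parabolic subgroup of type $\tA_{n-1}$ with $n \ge 14$. We do not claim that the bounds $14$ and $22$ are optimal.
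\item The two-sided cells of our examples do meet finite parabolic subgroups, so Lusztig's conjecture is not affected.
\item Corollary \ref{cor-D} shows that steps $d \mapsto sds$ which increase the length and keep the value of $\af$ do not reach all of $\cD$. It says nothing about the sufficient condition, also conjectured in \cite{BG13}, for a single step to stay inside $\cD$.
\item It has been known since Greene's work \cite{Gre74} that optimal unions of $k$ chains need not be nested as $k$ varies. In our examples they cannot even be placed in a common set of representatives modulo $n$.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{thm-A}}

\subsubsection{Factors and transversals}

A \emph{transversal} is a subset $R \subset \bZ$ meeting each residue class modulo $n$ exactly once. Let $d_k(w;R)$ be the largest size of a union of $k$ chains of $w$ contained in $R$.

\begin{lemma} \label{lem-factor}
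If $u$ is a finite parabolic factor of $w$, then there is a transversal $R$ such that $d_k(u) \le d_k(w;R) \le d_k(w)$ for all $k$.
\end{lemma}

\begin{proof}
Write $w = xuy$ with the lengths adding. Let $K$ be an interval of $n$ integers preserved by $u$, and put $R := y^{-1}(K)$. Each chain of $u$ lies in one of the intervals $K + jn$, so $d_k(u)$ is attained by chains in $K$. Along a reduced expression, a pair of integers changes its order at most once. Hence $y^{-1}$ sends chains of $u$ to chains of $w$. This gives the first inequality, and the second is clear.
\end{proof}

\subsubsection{Construction of the elements}

Let $(a_i)_{i \in \bZ}$ be a word in the alphabet $\bZ$ with $a_{i+n} = a_i + q$, where $q \ge 1$. It determines a unique $w \in W$ by the rule
\[
w(i) < w(j) \iff a_i < a_j, \text{ or } a_i = a_j \text{ and } i > j.
\]
Thus equal letters are regarded as decreasing from left to right.

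As in \cite{Lus99}, it is convenient to use periodic matrices. Let $M: \bZ \times \bZ \to \bN$ satisfy $M(i+p, j+q) = M(i,j)$ with $p, q \ge 1$, and suppose that the entries of the rows $1, \dots, p$ add up to $n$. For each row $i$, form the weakly decreasing word with $M(i,j)$ copies of each letter $j$. Concatenate these words in the order of the rows, with row $1$ starting at position $1$. Let $w_M \in W$ be the element determined by the resulting word.

Each position belongs to a \emph{box} $(i,j)$ of the matrix. Two distinct positions, in the boxes $(i,j)$ and $(i',j')$, form an inversion of $w_M$ if and only if
\begin{equation} \label{eq-compatible}
(i - i')(j - j') \le 0.
\end{equation}
We then call the two boxes \emph{compatible}.

Listing the positions by increasing value of $w_M$ amounts to reading $M$ column by column. Each column is read by decreasing row index, and the order inside each box is reversed. So the transpose of $M$ gives $w_M^{-1}$ up to a rotation. If $p = q$ and $M$ is symmetric, then $w_M$ is the involution sending the box $(i,j)$ onto the box $(j,i)$ in the reverse order.

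Now fix integers $\eps \in \{0,1\}$, $m \ge 4 + \eps$ and $r \ge 1$. Let $M$ be the matrix with $p = q = 5$ whose entries on or above the diagonal are, up to periodicity, as follows, all the others being zero.
\[
\begin{array}{c|ccccccc}
\text{name} & X & Y & Z & A & B & C & D \\ \hline
\text{box} & (2,2) & (4,4) & (5,5) & (1,3) & (2,5) & (4,5) & (0,2) \\
\text{entry} & mr & r & 2r & r & 3r & r & 2r
\end{array}
\]
Below the diagonal, put $M(j,i) := \eps M(i,j)$ for $i < j$. We denote transposed boxes by primes, and we let $E = (5,7)$ be the next translate of $D$. The name of a box also stands for its set of positions.

For the rest of this subsection, put $w := w_M$. Then $n = r(m + 10 + 7\eps)$, and $w$ is an involution if $\eps = 1$.

\subsubsection{The chains of $w$}

\begin{lemma} \label{lem-types}
Up to translation by a multiple of $n$, every chain of $w$ is contained in a chain of one of the following three types.
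\begin{itemize}
\item Type $X$: the union of $X$, one of $A, B, D$, and one of $A', B', D'$.
\item Type $Y$: the union of $Y, B, C, B', C'$.
\item Type $Z$: the union of $Z$, one of $B \cup C$ and $E$, and one of $B' \cup C'$ and $E'$.
\end{itemize}
\end{lemma}

\begin{proof}
Attach to a box $(i,j)$ the closed interval with endpoints $i$ and $j$. By \eqref{eq-compatible}, two boxes lying weakly on the same side of the diagonal are compatible if and only if their intervals are nested. Two boxes on opposite sides are compatible if and only if their intervals meet.

The intervals occurring in a chain therefore meet pairwise, and so they contain a common integer. After a translation we may assume that it lies in $\{1, \dots, 5\}$. Each of our intervals containing $1$ or $3$ also contains $2$, so we may take this integer to be $2$, $4$ or $5$.

Apart from transposes, the boxes whose intervals contain $2$ are $X, A, B, D$, and no two of the last three are compatible. For $4$, the boxes are $Y, B, C$. For $5$, they are $Z, B, C, E$, and $E$ is compatible with neither $B$ nor $C$.
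\end{proof}

\begin{lemma} \label{lem-optimal}
We have $\lambda(w) = r \cdot (m + 3 + 3\eps,\ 5 + 3\eps,\ 2 + \eps)$. Moreover:
\begin{enumerate}
\item \label{o1} a chain meeting $d_1(w)$ residue classes contains a translate of $X \cup B$;
\item \label{o2} if two chains together meet $d_2(w)$ residue classes, then one contains a translate of $X \cup D$, and the other contains a translate of $Z \cup B$.
\end{enumerate}
Here translates are taken by multiples of $n$.
\end{lemma}

\begin{proof}
All sizes in this proof are measured in units of $r$.

A chain of type $X$ has size at most $m + 3(1+\eps)$. This size is attained, and only by a chain containing $B$. Chains of the other two types have size at most $2 + 4(1+\eps)$, which is smaller because $m > 3 + \eps$. This gives $d_1(w)$ and \eqref{o1}.

For a pair of chains of the listed types, we count the residue classes which are missed.
\begin{itemize}
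\item If neither has type $X$, then $X$ is missed, of size at least $4 + \eps$.
\item If both have type $X$, then $Y, Z, C, C'$ are missed, of total size $4 + \eps$.
\item If the types are $X$ and $Y$, then $Z$, one of $A, D$, and one of $A', D'$ are missed, of total size at least $3 + \eps$.
\item If the types are $X$ and $Z$, then $Y$ is missed. The following table lists the classes missed above the diagonal, with their total size. Its columns give the choice made in the chain of type $X$, and its rows give the choice made in the chain of type $Z$.
\end{itemize}
\[
\begin{array}{c|ccc}
 & A & B & D \\ \hline
B \cup C & D \ (2) & A, D \ (3) & A \ (1) \\
E & B, C \ (4) & A, C \ (2) & A, B, C \ (5)
\end{array}
\]
Below the diagonal the same table applies, with the sizes multiplied by $\eps$.

So the least size missed is $2 + \eps$. It occurs only for a chain of type $X$ containing $D$ together with a chain of type $Z$ containing $B \cup C$. These two chains have no residue class in common, so no position can be removed from either without missing more. This gives $d_2(w)$ and \eqref{o2}.

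Finally, the chains $X \cup A \cup A'$ and $Z \cup E \cup E'$, together with the chain of type $Y$, meet all the residue classes. Thus $d_3(w) = n$.
\end{proof}

\begin{lemma} \label{lem-cycle}
No transversal $R$ satisfies $d_k(w;R) = d_k(w)$ for all $k \in \{1,2,3\}$.
\end{lemma}

\begin{proof}
Suppose that $R$ does. By Lemma \ref{lem-optimal}\eqref{o1}, we may translate $R$ so that it contains $X \cup B$. By Lemma \ref{lem-optimal}\eqref{o2}, it also contains translates of $X \cup D$ and of $Z \cup B$. Both translations are trivial, because $R$ is a transversal already containing $X$ and $B$. Hence $R \supseteq D \cup Z$.

Choose four positions in $R$: one in $D$, one in $Z$, one in a translate of $A$, and one in a translate of $Y$. Their boxes lie on or above the diagonal. The corresponding intervals are
\[
[0,2], \qquad \{5\}, \qquad [1 + 5i,\, 3 + 5i], \qquad \{4 + 5j\}
\]
for some $i, j \in \bZ$, and none of them contains another. So no chain contains two of the four positions. It follows that $d_3(w;R) < n = d_3(w)$, a contradiction.
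\end{proof}

\begin{corollary} \label{cor-gap}
We have $\af(w) \ge \af'(w) + r$.
\end{corollary}

\begin{proof}
Let $u$ be a finite parabolic factor of $w$. Put $\lambda := \lambda(w)$, $\mu := \lambda(u)$ and $\delta_k := d_k(w) - d_k(u)$. By Lemmas \ref{lem-factor} and \ref{lem-cycle}, all the $\delta_k$ are nonnegative and one of $\delta_1, \delta_2, \delta_3$ is positive. By \eqref{eq-a} and summation by parts,
\[
2\bigl(\af(w) - \af(u)\bigr) = \sum_k (\lambda_k^2 - \mu_k^2) = \sum_k \delta_k \bigl( (\lambda_k - \lambda_{k+1}) + (\mu_k - \mu_{k+1}) \bigr).
\]
For $k = 1, 2, 3$, the differences $\lambda_k - \lambda_{k+1}$ are $r(m-2)$, $r(3 + 2\eps)$ and $r(2 + \eps)$. Each is at least $2r$, and the claim follows.
\end{proof}

Taking $\eps = 0$, $r = 1$ and $m = n - 10$ proves Theorem \ref{thm-A}\eqref{A1}.

\subsubsection{A criterion for distinguished involutions}

We use Xi's description of the based ring. Let $\widetilde{W}$ be the extended affine Weyl group of $GL_n$, obtained by dropping the condition on the sum in Subsection \ref{subsec-affine}. Its based ring contains $J$ as the span of the $t_y$ with $y \in W$, and the two rings have the same unit.

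\begin{theorem}[\cite{Xi02}] \label{thm-Xi}
Let $\mathcal{C}$ be a two-sided cell of $\widetilde{W}$. There are an integer $N$, a product $F$ of complex general linear groups, and a bijection $y \mapsto (i_y, j_y, \chi_y)$ from $\mathcal{C}$ onto $\{1, \dots, N\}^2 \times \operatorname{Irr} F$ with the following property. Sending $t_y$ to the matrix whose only nonzero entry is $\chi_y$, in the place $(i_y, j_y)$, gives an isomorphism from the based ring of $\mathcal{C}$ onto the ring of $N \times N$ matrices over the representation ring of $F$.
\end{theorem}

\begin{lemma} \label{lem-dist}
Let $d \in W$ be an involution. If $d \approx u$ for some $u$ in a finite standard parabolic subgroup, then $d \in \cD$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-a}\eqref{a4}, the distinguished involutions correspond to the triples $(i,i,1)$, and $y^{-1}$ corresponds to $(j_y, i_y, \chi_y^\vee)$, where $\chi_y^\vee$ is the dual representation.

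Call $y \in W$ \emph{thin} if $\dim \chi_y = 1$. This property is preserved by inversion. It is equivalent to the irreducibility of $\chi_y^\vee \otimes \chi_y$, that is, to $t_{y^{-1}} t_y$ being a single basis element.

The element $u$ is thin. Indeed, it lies in a product of finite symmetric groups, where a left cell and a right cell have at most one element in common \cite{KL79}. So $t_{u^{-1}} t_u$ is a single basis element by Proposition \ref{prop-a}.

Suppose that $y$ is thin and that $y^*$ is defined. By Theorem \ref{thm-Xi}, for every $x \in W$ the product $t_x t_y$ is zero or a single basis element. By Lemma \ref{lem-star} and Proposition \ref{prop-a}\eqref{a3}, the product $t_x t_{y^*}$ is obtained from $t_x t_y$ by the substitution $t_z \mapsto t_{z^*}$. Taking $x = (y^*)^{-1}$ shows that $y^*$ is thin.

Consequently $d$ is thin. Since $d = d^{-1}$, we have $i_d = j_d$ and $\chi_d^2 = 1$. As $F$ is connected, $\chi_d$ is trivial. Thus $d \in \cD$.
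\end{proof}

\subsubsection{Transport around the cycle}

\begin{lemma} \label{lem-transport}
If $\eps = 1$, then $w \approx w_I$ for some $I \subsetneq S$.
\end{lemma}

\begin{proof}
Rotations preserve the assertion, so we ignore them. Assume first that $r = 1$. We record one period of a word, and exponents denote repeated letters.

The rule \eqref{eq-insert} applies to weakly decreasing words, with $y$ the least letter strictly greater than $x$. It never interchanges equal letters. To \emph{insert} a letter $x$ into a product $U_1 \mid U_2 \mid \cdots$ of weakly decreasing words, we proceed as follows. If $x U_1$ is weakly decreasing, it replaces $U_1$. Otherwise we apply \eqref{eq-insert} to $x U_1$, and insert the expelled letter into $U_2 \mid \cdots$. An insertion is a product of star operations.

The symbol $\circlearrowleft$ means that we shift the period by one position and then insert. That is, we remove the last letter $x$ and insert $x - q$ from the left. This is the cyclage of Lascoux and Sch\"utzenberger; see \cite{Bla11} for its relation to affine cells.

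The word of $w$ is the first line below, with $q = 5$. The letters before the dot are inserted one at a time, from right to left. We use $m \ge 5$.
\[
\begin{array}{rl}
 & 3\ 5^3\ 2^m\ 0^2\ 1\ 5\ 4 \ \cdot\ 7^2\ 5^2\ 4\ 2^3 \\[2pt]
\equiv & 3\ 5^3\ 2^m\ 0^2 \ \cdot\ 7\ 5^2\ 4^2\ 2^2\ 1 \ \mid\ 7\ 2 \ \mid\ 5 \\[2pt]
\equiv & 3\ 5^3\ 2^m \ \cdot\ 7\ 5^2\ 4^2\ 2\ 0^2 \ \mid\ 2\ 1 \ \mid\ 7\ 2 \ \mid\ 5 \\[2pt]
\equiv & 3 \ \cdot\ 5^3\ 2^{m+1}\ 0^2 \ \mid\ 7\ 5^2\ 4^2\ 2\ 1 \ \mid\ 7\ 2 \ \mid\ 5 \\[2pt]
\equiv & 5^2\ 3\ 2^{m+1}\ 0^2 \ \mid\ 5^3\ 4^2\ 2\ 1 \ \mid\ 7^2\ 2 \ \mid\ 5 \\[2pt]
\circlearrowleft & 5^2\ 3\ 2^{m}\ 0^3 \ \mid\ 5^3\ 4\ 2^2\ 1 \ \mid\ 7\ 4\ 2 \ \mid\ 7 \\[2pt]
\circlearrowleft & 5^2\ 2^{m+1}\ 0^3 \ \mid\ 5^3\ 3\ 2^2\ 1 \ \mid\ 4^2\ 2 \ \mid\ 7 \\[2pt]
\circlearrowleft & 5\ 2^{m+2}\ 0^3 \ \mid\ 5^4\ 3\ 2^2\ 1 \ \mid\ 4^2\ 2.
\end{array}
\]

Regard the three parts of the last line as the rows $1, 2, 3$ of a matrix with periods $(p,q) = (3,5)$. Its row $4$ is then $10\ 7^{m+2}\ 5^3$. Reading the row indices in the columns $1, \dots, 5$ gives
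\[
2 \ \mid\ 3\ 2^2\ 1^{m+2} \ \mid\ 2 \ \mid\ 3^2 \ \mid\ 4^3\ 2^4\ 1.
\]
This is a word for the inverse element, now with $q = 3$. We treat it in the same way:
\[
\begin{array}{rl}
 & 2\ 3\ 2^2\ 1^{m+2}\ 2\ 3^2 \ \cdot\ 4^3\ 2^4\ 1 \\[2pt]
\equiv & 2\ 3\ 2^2\ 1^{m+2} \ \cdot\ 4\ 3\ 2^5\ 1 \ \mid\ 4\ 3 \ \mid\ 4 \\[2pt]
\equiv & 2\ 3\ 2^2\ 1^{m} \ \cdot\ 4\ 3\ 2^3\ 1^3 \ \mid\ 2^2 \ \mid\ 4\ 3 \ \mid\ 4 \\[2pt]
\equiv & 2 \ \cdot\ 3\ 2^2\ 1^{m+3} \ \mid\ 4\ 3\ 2^5 \ \mid\ 4\ 3 \ \mid\ 4 \\[2pt]
\equiv & 2^3\ 1^{m+3} \ \mid\ 3^2\ 2^5 \ \mid\ 4^2\ 3 \ \mid\ 4 \\[2pt]
\circlearrowleft & 2^2\ 1^{m+4} \ \mid\ 3\ 2^6 \ \mid\ 4\ 3^2 \ \mid\ 4 \\[2pt]
\circlearrowleft & 2\ 1^{m+5} \ \mid\ 2^7 \ \mid\ 3^3 \ \mid\ 4 \\[2pt]
\circlearrowleft & 1^{m+6} \ \mid\ 2^8 \ \mid\ 3^3.
\end{array}
\]
The last word determines the longest element of a Young subgroup of type $(m+6, 8, 3)$. This settles the case $r = 1$.

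The element for general $r$ is obtained from the one for $r = 1$ by replacing each entry $a$ with the decreasing block $\hat{a} := (ra, ra - 1, \dots, ra - r + 1)$. This replacement commutes with inversion, and it sends longest elements of Young subgroups to elements of the same kind. For $a < b < c$, repeated use of \eqref{eq-insert} gives
\[
\hat{b}\,\hat{c}\,\hat{a} \equiv \hat{b}\,\hat{a}\,\hat{c}, \qquad \hat{a}\,\hat{c}\,\hat{b} \equiv \hat{c}\,\hat{a}\,\hat{b}.
\]
So each Knuth move becomes a product of Knuth moves, and the lemma follows for all $r$.
\end{proof}

By Lemmas \ref{lem-dist} and \ref{lem-transport}, we have $w \in \cD$ whenever $\eps = 1$. Now apply Corollary \ref{cor-gap}. The choice $r = 1$, $m = n - 17$ gives Theorem \ref{thm-A}\eqref{A2}, and the choice $m = 5$ gives Theorem \ref{thm-A}\eqref{A3}. \qed

\subsection{Proof of Theorem \ref{thm-join}}

Let $w \in W$ and $k \ge 1$ be arbitrary. By Lemma \ref{lem-factor}, it is enough to find a finite parabolic factor $u$ with $d_k(u) \ge d_k(w)$.

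Write $i \prec j$ if $i < j$ and $w(i) < w(j)$. This is a partial order on $\bZ$, and the chains of $w$ are the sets of pairwise incomparable elements. Choose nonempty chains $K_1, \dots, K_k$ which together meet $d_k(w)$ residue classes. Let $\Omega$ be the union of these classes. For $1 \le l \le k$, define
\[
f_l(i) := \max\{ b \in \bZ \mid a + bn \preceq i \text{ for some } a \in K_l \}.
\]
The maximum exists because $K_l$ is finite and nonempty. The function $f_l$ is weakly increasing for $\prec$, and $f_l(i+n) = f_l(i) + 1$.

If $i \prec j$ and $j \in K_l + bn$, then $f_l(i) < b \le f_l(j)$. Indeed, $f_l(i) \ge b$ would give two distinct comparable elements of $K_l + bn$. Hence $f := f_1 + \dots + f_k$ is weakly increasing on $\bZ$ and strictly increasing on $\Omega$, both with respect to $\prec$. Also $f(i+n) = f(i) + k$.

Put $g(i) := \lfloor f(i)/k \rfloor$. Then $R := g^{-1}(0)$ is a transversal. The set $\Omega \cap R$ has $d_k(w)$ elements, and it is the union of the $k$ chains $\Omega \cap f^{-1}(b)$ with $0 \le b < k$.

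Order $\bZ$ successively by the four keys
\[
i, \qquad (g(i), i), \qquad (g(i), w(i)), \qquad w(i),
\]
where pairs are compared lexicographically. There are unique $y, y' \in W$ carrying the second and the third order, respectively, to the usual order. Put $u := y' y^{-1}$ and $x := w y'^{-1}$, so that $w = xuy$.

A pair $i \prec j$ has the same relative position in all four orders. An inversion $i < j$ of $w$ is reversed exactly once: at the first step if $g(i) > g(j)$, at the second if $g(i) = g(j)$, and at the third if $g(i) < g(j)$. Therefore $\ell(w) = \ell(x) + \ell(u) + \ell(y)$.

Finally, $y(R)$ is an interval of $n$ integers preserved by $u$, and $y$ sends the chains of $w$ in $R$ to chains of $u$. Thus $u$ is a finite parabolic factor with $d_k(u) \ge d_k(w)$. \qed

\section{Coxeter groups of type \texorpdfstring{$\sfH_n$}{Hn}} \label{sec-H}

\subsection{Overview}

The Coxeter graph of type $\sfH_n$ is a path with vertices $h, s_1, \dots, s_{n-1}$, in this order. The edge between $h$ and $s_1$ has label $5$, and the other edges have label $3$. The group is finite exactly when $n \le 4$.

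\begin{theorem} \label{thm-H}
If $W$ is of type $\sfH_n$ with $n \ge 14$, then there is $w \in W$ with $\af(w) > \af'(w)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm-H}}

Put $c := n - 4 \ge 10$. Identify $\langle s_1, \dots, s_{c+3} \rangle$ with the symmetric group on $\{0, 1, \dots, c+3\}$, so that $s_i$ exchanges $i-1$ and $i$. Let
\[
P := \langle s_2, \dots, s_{c+3} \rangle, \qquad L := \{s_3, \dots, s_{c+3}\}.
\]
We write elements of $P$ as permutations of $\{1, \dots, c+3\}$. Define
\[
z := w_{\{h, s_1, s_2\}}\, s_2, \qquad y := [c+3, c+2, \dots, 4, 2, 1, 3] \in P, \qquad w := zy.
\]
The element $z$ has length $14$ and is the shortest element of $zP$. Put $\tau := 5 + \binom{c+2}{2}$. The theorem follows from the next two lemmas.

\begin{lemma}
We have $\af(w) \ge \tau$.
\end{lemma}

\begin{proof}
By \eqref{eq-insert}, we have $y \equiv [2, c+3, c+2, \dots, 3, 1] = s_2 w_L$. Since $z$ is the shortest element of $zP$, left multiplication by $z$ commutes with the star operations of $P$. Hence $w \approx w_{\{h, s_1, s_2\}}\, w_L$. The latter element has $w_{\{h, s_1\}}\, w_L$ as a factor. This factor is the longest element of $W_{\{h, s_1\} \cup L}$ and has length $\tau$. Now use Proposition \ref{prop-a}.
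\end{proof}

\begin{lemma}
We have $\af'(w) < \tau$.
\end{lemma}

\begin{proof}
Let $u \in W_I$ be a factor of $w$, with $W_I$ finite. Then $u \le w$ in the Bruhat order. By the subword property, $u = u_1 u_2$ with $u_1, u_2 \in W_I$, $u_1 \le z$ and $u_2 \le y$. The last inequality implies
\begin{equation} \label{eq-last}
u_2(c+3) \ge y(c+3) = 3.
\end{equation}
Since the group of type $\sfH_5$ is infinite, $I$ omits one of $h, s_1, s_2, s_3, s_4$. We treat the five cases using Proposition \ref{prop-a} and \eqref{eq-a}.

Suppose $h \notin I$. Then $u_1$ permutes $\{0,1,2\}$, so $u(0) \le 2$, and $u(c+3) \ge 3$ by \eqref{eq-last}. A decreasing subsequence of $u$ of length $c+3$ can therefore use neither the first nor the last of the $c+4$ positions, and so there is none. Thus $\lambda(u)$ is dominated by $(c+2, 2)$, and $\af(u) \le \binom{c+2}{2} + 1 < \tau$.

Suppose $s_1 \notin I$. Then $u \in \langle h \rangle \times P$. Its component in $P$ is $u_2$ or $s_2 u_2$, which by \eqref{eq-last} is not the longest element of $P$. The partition of this component is thus dominated by $(c+2, 1)$, and again $\af(u) \le 1 + \binom{c+2}{2} < \tau$.

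Suppose $s_2 \notin I$. Then $u_1 \in \langle h, s_1 \rangle$ and $u_2 \in W_L$. Since $w_L(c+3) = 2$, we have $u_2 \ne w_L$. Hence $\af(u) \le \ell(u) < \tau$.

Suppose $s_3 \notin I$. Then $u \in \langle h, s_1, s_2 \rangle \times \langle s_4, \dots, s_{c+3} \rangle$. Hence
\[
\af(u) \le 15 + \binom{c+1}{2} = \tau + 9 - c < \tau.
\]

Suppose $s_4 \notin I$. Then $u_2 \in \langle s_2, s_3 \rangle \times \langle s_5, \dots, s_{c+3} \rangle$. Hence
\[
\af(u) \le \ell(u_1) + \ell(u_2) \le 14 + 3 + \binom{c}{2} = \tau + 11 - 2c < \tau. \qedhere
\]
\end{proof}

\end{document}
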